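# A short proof for the obstacle problem for quasilinear stochastic PDE's

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Matoussi and Stoica on existence and uniqueness for the obstacle problem for quasilinear parabolic stochastic PDEs. The reflection is constructed, and shown to be unique, for each fixed realization of the noise. The only estimate involving the noise is the energy identity of the linear equation.

## 1. Introduction

The subject of this paper is the backward equation

$$
du_t+\Big[\tfrac12\Delta u_t+f_t(x,u_t,\nabla u_t)+\operatorname{div}g_t(x,u_t,\nabla u_t)\Big]dt+h_t(x,u_t,\nabla u_t)\cdot\overleftarrow{dB}_t=0 \tag{1}
$$

on $[0,T]\times\mathbb R^d$. Its coefficients are random and Lipschitz, and its last term is a backward Itô integral. Given a final value $\Phi$ and a random obstacle $v$, one looks for a function $u$ and a nonnegative random measure $\nu$ such that, informally:

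- $u\ge v$ and $u_T=\Phi$;
- the left side of (1) equals $-\nu(dt,dx)$;
- $\nu(u>v)=0$.

Since $\nu$ may be singular, the last condition refers to a quasicontinuous version of $u$.

For deterministic equations, El Karoui et al. [4] studied obstacle problems through reflected backward SDEs, and Klimsiak [5] treated operators in divergence form. Matoussi and Stoica [6, Theorem 4] solved the problem above by penalizing the nonlinear equation. Their proof uses a forward–backward integral for the divergence term, a doubly stochastic Itô formula and a comparison theorem. Its hardest step, uniform convergence along Brownian paths, needs Mazur's lemma and a separate analysis of each coefficient. Dong, Yang and Zhang [3] carried that method over to nonlocal operators.

The closest work to ours is that of Denis, Matoussi and Zhang [1], on general domains and for obstacles dominated by the solution of a linear SPDE. They solve the linear case with the potential theory of Mignot–Puel [7] and Pierre [9]. They then establish an Itô formula for solutions with a reflection measure and conclude by Picard iteration.

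Theorem 3 below is the theorem of [6], with the integrability condition on the obstacle made explicit and shown to be necessary. To prove it, we freeze the coefficients and subtract the solution $w$ of the linear equation. What remains is a deterministic problem with obstacle $v-w$. Three observations then keep the argument short.

1. With a bounded penalty, the penalized solutions of this deterministic problem are continuous functions. One stopping argument gives both their convergence and the uniqueness of the limit.
2. A regular potential solves the obstacle problem in which it is itself the obstacle. So no separate theory of regular measures is needed.
3. The contraction estimate holds for the penalized equations, uniformly in the penalty, and passes to the limit. So no Itô formula involving $\nu$ is needed, for existence or for uniqueness.

We use no result of [1], [6], [7] or [9]. Apart from elementary facts about martingales and the heat semigroup, we quote only the standard theory of the linear equation without obstacle (Theorem 2).

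Several ideas are borrowed. Subtracting the linear solution goes back to Nualart and Pardoux [8], and iterating a deterministic obstacle problem to Xu and Zhang [11], both for space–time white noise. Bounding $w$ by penalized potentials, as in Proposition 2, comes from [1, Section 4]. Lemmas 1, 4 and 6 and the passage to the limit in the increasing processes are classical arguments, of which versions appear in [4] and [6]. Lemma 5 is a standard estimate of optimal stopping. The contribution here is the arrangement described in 1–3.

## 2. Preliminaries

Put $Q=[0,T]\times\mathbb R^d$. Functions on $Q$ are Borel, and "a.e." refers to Lebesgue measure. We write $(\cdot,\cdot)$ and $\|\cdot\|_2$ for the scalar product and norm of $L^2(\mathbb R^d)$, and $\|\cdot\|_{2,2}$ for the norm of $L^2(Q)$. On the space $\widetilde F=C([0,T];L^2)\cap L^2([0,T];H^1)$ we use

$$
\|u\|_T^2=\sup_t\|u_t\|_2^2+\|\nabla u\|_{2,2}^2,\qquad \mathcal E(u)=\|u_0\|_2^2+\|\nabla u\|_{2,2}^2 .
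$$

For $u\in\widetilde F$ and a test function $\varphi\in\mathcal D_T=C^\infty([0,T])\otimes C_c^\infty(\mathbb R^d)$, set

$$
L_t(u,\varphi)=(u_t,\varphi_t)+\int_t^T\Big[(u_s,\partial_s\varphi_s)+\tfrac12(\nabla u_s,\nabla\varphi_s)\Big]ds .
$$

### 2.1. The probabilistic interpretation of potentials

Let $W$ be the canonical Brownian motion in $\mathbb R^d$, with completed filtration $(\mathcal F_t)$ and semigroup $(P_t)$. Let $\mathbb P^m=\int\mathbb P^x\,dx$, and let $\|\cdot\|_m$ be the norm of $L^2(\mathbb P^m)$. The measure $\mathbb P^m$ is finite on the sets $\{|W_0|\le r\}\in\mathcal F_0$, so conditioning and optional stopping work as usual.

Write $X^*=\sup_{t\le T}|X_t|$. For a continuous process $X$, Doob's inequality gives

$$
|X_t|\le\mathbb E^m[\xi\mid\mathcal F_t]\ \text{ for each }t\quad\Longrightarrow\quad\|X^*\|_m\le2\|\xi\|_m. \tag{2}
$$

For a function $\psi$ on $Q$, let $\psi(W)$ be the process $\psi_t(W_t)$. We call $\psi$ *path-continuous* if this process is $\mathbb P^m$-a.s. finite and continuous on $[0,T]$. We then put

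$$
\|\psi\|_*=\|\psi(W)^*\|_m .
$$

Each $W_t$ has law $dx$. Hence $\sup_t\|\psi_t\|_2\le\|\psi\|_*$. Also, by Fubini's theorem, an a.e. inequality between path-continuous functions holds at all times along almost every path. Finally, $\|\varphi\|_*<\infty$ for $\varphi\in C_c(Q)$, because the event $\{|W_0|\le r+(W-W_0)^*\}$ has finite measure for each $r$.

Define $(\widetilde P_r\psi)_t=P_r\psi_{t+r}$ if $t+r<T$, and $(\widetilde P_r\psi)_t=0$ otherwise. Put $U_\lambda=\int_0^\infty e^{-\lambda r}\widetilde P_r\,dr$ and $U=U_0$. A function $q\ge0$ is *excessive* if $\widetilde P_rq\uparrow q$ on $[0,T)\times\mathbb R^d$ as $r\downarrow0$. Examples are $Uk$ for $k\ge0$, and increasing limits of excessive functions. We use two standard facts.

**(U1)** For $k\in L^2(Q)$, $U_\lambda k$ is the unique solution in $\widetilde F$ of $\partial_tq+\frac12\Delta q-\lambda q+k=0$, $q_T=0$. Thus $q=Uk$ if and only if $q=U_\lambda(k+\lambda q)$. If $k$ is also bounded, $U_\lambda k$ is continuous on $Q$, being a convolution with an integrable kernel.

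**(U2)** The operator $nU_n$ is positive and commutes with $\nabla$. On $L^2(Q)$ it has norm at most $1-e^{-nT}$, and it tends strongly to the identity as $n\to\infty$.

**Lemma 1.** *Let $k\in L^2(Q)$ be bounded, $q=Uk$ and $A_t=\int_0^tk_s(W_s)\,ds$. Then, for each $t$,*

$$
q_t(W_t)=\mathbb E^m[A_T-A_t\mid\mathcal F_t], \tag{3}
$$

$$
\|q_t\|_2^2+\int_t^T\|\nabla q_s\|_2^2\,ds=2\,\mathbb E^m\!\int_t^Tq_s(W_s)\,dA_s=\|A_T-A_t\|_m^2. \tag{4}
$$

*If $k\ge0$, then $\|q\|_*^2\le4\mathcal E(q)$.*

*Proof.* Formula (3) is the Markov property. The middle term of (4) is $2\int_t^T(q_s,k_s)\,ds$, so the first equality is the energy identity of the heat equation. For the second, write $(A_T-A_t)^2=2\int_t^T(A_T-A_s)\,dA_s$ and use (3). The last assertion follows from (2) with $\xi=A_T$ and (4) with $t=0$. ∎

### 2.2. Regular measures

The following notions are those of [6].

**Definition 1.** A function on $Q$ is *quasicontinuous* if, for each $\varepsilon>0$, its restriction to the complement of some open set $D$ is finite and continuous, where $\mathbb P^m(\exists t:(t,W_t)\in D)<\varepsilon$.

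A *regular potential* is a quasicontinuous excessive function $q\in\widetilde F$ with $q_t\to0$ in $L^2$ as $t\to T$. A nonnegative Radon measure $\nu$ on $Q$ is *regular*, with potential $q$, if

$$
L_t(q,\varphi)=\int_{[t,T]\times\mathbb R^d}\varphi\,d\nu,\qquad\varphi\in\mathcal D_T, \tag{5}
$$

holds for $t=0$.

This relation determines $\nu$ from $q$. Quasicontinuous functions are path-continuous. In particular, a regular potential vanishes a.e. at time $T$.

Let $\psi$ be finite a.e., with $\psi^+\in L^2(Q)$. Put $\pi_n(y)=y^+\wedge n$ and

$$
G_nq=nU_n\big(q+\pi_n(\psi-q)\big).
$$

For each real $c$, the function $y\mapsto y+\pi_n(c-y)$ is nondecreasing and $1$-Lipschitz. By (U2), $G_n$ is therefore an order-preserving strict contraction of $L^2(Q)$. By (U1), its fixed point $p^n=p^n[\psi]$ satisfies

$$
p^n=Uk^n,\qquad k^n=n\,\pi_n(\psi-p^n). \tag{6}
$$

So $p^n$ is continuous and excessive, and $0\le k^n\le n\psi^+$. Iterating $G_n$ shows that $G_nq\le q$ implies $p^n\le q$, and that $G_nq\ge q$ implies $p^n\ge q$.

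**Lemma 2.**

(a) *We have $nU_n(\psi^+\wedge n)\le p^n\le p^{n+1}$.*

(b) *If $\psi$ is path-continuous, then $\|\psi^+\|_*^2\le4\liminf_n\mathcal E(p^n)$.*

(c) *If $q$ is a regular potential, then $\|q\|_*\le2\|q\|_T$ and $p^n[q]\le q$ a.e.*

*Proof.* (a) For $y\ge0$ we have $y+\pi_n(c-y)\ge c^+\wedge n$, which gives the first inequality. With $l=n+1$, (U1) gives $p^n=U_l(k^n+lp^n)\le G_lp^n$, and hence the second. Both hold everywhere, by continuity.

(b) Let $q^n$ be any potentials as in Lemma 1, with nonnegative densities, such that $\psi^+\le\liminf q^n$ a.e. Since $\psi$ is path-continuous, $\psi^+(W)^*\le\liminf q^n(W)^*$ almost surely. Fatou's lemma and Lemma 1 give

$$
\|\psi^+\|_*^2\le4\liminf_n\mathcal E(q^n). \tag{7}
$$

By (a) and (U2), we may take $q^n=p^n$.

(c) Put $q^n=nU_n(q\wedge n)$. As $q$ is excessive, $q^n\le q\wedge n$. By (U1), $q^n$ is the potential of the bounded nonnegative density $n(q\wedge n-q^n)$. We have $\|q^n_0\|_2\le\sup_t\|q_t\|_2$. By (U2), $\|\nabla q^n\|_{2,2}\le\|\nabla q\|_{2,2}$, and $q^n\to q$ a.e. along a subsequence. So (7) gives the bound. Finally, for the obstacle $q$ we have $G_nq=nU_nq\le q$. ∎

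The next theorem solves the deterministic problem. Its proof uses the three elementary lemmas of Section 4, which depend on nothing else in this subsection.

**Theorem 1.** *Let $\psi$ be path-continuous, with $\psi_T\le0$ a.e. and $\|\psi^+\|_*<\infty$. Put $p=R\psi:=\sup_np^n[\psi]$.*

(i) *The function $p$ is a regular potential, and $p^n\to p$ for both $\|\cdot\|_T$ and $\|\cdot\|_*$. Both norms of $p^n$ and of $p$ are at most $4\|\psi^+\|_*$.*

(ii) *There is a continuous adapted increasing process $A$, with $A_0=0$ and $\|A_T\|_m<\infty$, such that (3) holds for $p$. The formula*

$$
\int\phi\,d\nu=\mathbb E^m\int_0^T\phi_t(W_t)\,dA_t,\qquad\phi\ge0, \tag{8}
$$

*defines a Radon measure, and $(p,\nu)$ satisfies (5) for every $t$.*

(iii) *We have $p\ge\psi$ a.e. and $\int(p-\psi)\,d\nu=0$.*

*Proof.* Write $\Psi=\psi(W)$, $Y^n=p^n(W)$ and $A^n_t=\int_0^tk^n_s(W_s)\,ds$. The process $A^n$ increases only when $Y^n<\Psi$. So (4) gives $\|A^n_T\|_m^2\le2\|\psi^+\|_*\|A^n_T\|_m$, that is,

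$$
\|A^n_T\|_m\le2\|\psi^+\|_*. \tag{9}
$$

By Lemma 1, this yields the bounds on $p^n$ in (i).

Lemma 2(a) and Lemma 4 show that

$$
\varepsilon_n:=\|(\psi-p^n)^+\|_*\le\|\psi^+-nU_n(\psi^+\wedge n)\|_*\longrightarrow0 .
$$

For $l\ge n$, Lemma 5 applied to $Y^l$ and $Y^n$ gives $\|p^l-p^n\|_*\le2\varepsilon_n$. Now apply (4) to the density $k^l-k^n$. By (9), for every $t$, the three equal terms are at most

$$
2\|p^l-p^n\|_*\,\|A^l_T+A^n_T\|_m\le16\,\varepsilon_n\|\psi^+\|_* .
$$

Thus $p^n$ converges in $\widetilde F$ and $A^n_T$ converges in $L^2(\mathbb P^m)$. By Lemma 6, $p$ is quasicontinuous and $\|p^n-p\|_*\to0$. It is excessive, as an increasing limit of excessive functions, and $p_T=0$. This proves (i).

Since $A^n_t=\mathbb E^m[A^n_T\mid\mathcal F_t]-Y^n_t$, (2) gives a continuous adapted increasing process $A$ with $\|(A^n-A)^*\|_m\to0$. Formula (3) passes to the limit. The measure (8) is Radon, since $\int|\varphi|\,d\nu\le\|\varphi\|_*\|A_T\|_m$ for $\varphi\in C_c(Q)$.

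Put $Y=p(W)$, and pass to a subsequence along which $\|(A^n-A)^*\|_m+\|p^n-p\|_*$ is summable. Then $\sup_nA^n_T\in L^2(\mathbb P^m)$. Almost surely, $Y^n\to Y$ and $A^n\to A$ uniformly, so $dA^n\to dA$ weakly on each interval $[t,T]$. Dominated convergence in

$$
L_t(p^n,\varphi)=\int_t^T(k^n_s,\varphi_s)\,ds=\mathbb E^m\int_t^T\varphi_s(W_s)\,dA^n_s
$$

gives (5). This proves (ii).

Finally, $\varepsilon_n\to0$ gives $Y\ge\Psi$. The identity $\int_0^T(Y^n-\Psi)^+\,dA^n=0$ passes to the limit along almost every path. With (8), this proves (iii). ∎

**Corollary 1.**

(a) *Every regular potential $q$ equals $Rq$ a.e. Hence it has a measure, which is of the form (8) and satisfies (5) for every $t$.*

(b) *Let $\psi$ be as in Theorem 1, and let $q$ be a regular potential with measure $\mu$. If $q\ge\psi$ a.e. and $\int(q-\psi)\,d\mu=0$, then $q=R\psi$ a.e.*

*Proof.* (a) By Lemma 2(c), Theorem 1 applies to the obstacle $q$, and $Rq\le q$. Theorem 1(iii) gives the reverse inequality.

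(b) By (a) and (8), both $q(W)$ and $(R\psi)(W)$ have the form (3), with increasing processes that grow only at times of contact with $\psi(W)$. Both dominate $\psi(W)$. Apply Lemma 5 in both directions. ∎

By (8), a regular measure charges no slice $\{t\}\times\mathbb R^d$. Also, path-continuous functions that agree a.e. agree almost everywhere for every regular measure.

### 2.3. Hypotheses

Let $B$ be a $d^1$-dimensional Brownian motion on $(\Omega,\mathcal F^B,\mathbb P)$. Predictability always refers to the completed backward filtration $\mathcal F^B_{t,T}=\sigma(B_r-B_t:t\le r\le T)$. Let $\mathbf L^2$ be the space of predictable functions in $L^2(\Omega\times Q)$. Let $\mathcal H_T$ be the space of predictable processes with trajectories in $\widetilde F$ and $\mathbb E\|u\|_T^2<\infty$.

We fix $\Phi\in L^2(\mathbb R^d)$ and predictable functions $f,g,h$ of $(t,\omega,x,y,z)$, with values in $\mathbb R$, $\mathbb R^d$ and $\mathbb R^{d^1}$. The assumptions of [6] are the following.

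**Assumption (H).** There are constants $C,\alpha,\beta\ge0$ with $2\alpha+\beta^2<1$ such that, uniformly in $(t,\omega,x)$,

$$
\begin{aligned}
|f(y,z)-f(y',z')|&\le C|y-y'|+C|z-z'|,\\
|g(y,z)-g(y',z')|&\le C|y-y'|+\alpha|z-z'|,\\
|h(y,z)-h(y',z')|&\le C|y-y'|+\beta|z-z'|.
\end{aligned}
$$

**Assumption (HD2).** The values of $f,g,h$ at $(y,z)=(0,0)$ have components in $\mathbf L^2$.

**Assumption (HO).** The obstacle $v$ is predictable, $t\mapsto v_t(W_t)$ is $\mathbb P\otimes\mathbb P^m$-a.s. continuous on $[0,T]$, and $v_T\le\Phi$.

We quote the following result on the linear equation. See [2], or [10, Theorems 4.2.4 and 4.2.5] after reversing time.

**Theorem 2.** *Let $\Phi\in L^2(\mathbb R^d)$, and let $f,g,h$ be independent of $(y,z)$, with components in $\mathbf L^2$. There is a unique $w=\mathcal U(\Phi,f,g,h)\in\mathcal H_T$ such that, for all $\varphi\in\mathcal D_T$ and all $t$, almost surely,*

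$$
L_t(w,\varphi)=(\Phi,\varphi_T)+\int_t^T\big[(f_s,\varphi_s)-(g_s,\nabla\varphi_s)\big]ds+\int_t^T(h_s,\varphi_s)\cdot\overleftarrow{dB}_s. \tag{10}
$$

*It depends linearly on the data, and for $\gamma\ge0$,*

$$
\begin{aligned}
&\mathbb E\|w_0\|_2^2+\mathbb E\int_0^Te^{\gamma s}\big(\gamma\|w_s\|_2^2+\|\nabla w_s\|_2^2\big)ds\\
&\qquad=e^{\gamma T}\|\Phi\|_2^2+\mathbb E\int_0^Te^{\gamma s}\big[2(w_s,f_s)-2(\nabla w_s,g_s)+\|h_s\|_2^2\big]ds .
\end{aligned} \tag{11}
$$

### 2.4. Quasi-continuity properties

As in [6], a predictable function is *quasicontinuous* if Definition 1 holds with $\mathbb P\otimes\mathbb P^m$ in place of $\mathbb P^m$, and with predictable sets $D$ whose $\omega$-sections are a.s. open. Such a function is a.s. path-continuous.

A *random regular potential* is an element of $\mathcal H_T$ that a.s. has a version which is a regular potential. Its measure is called a *random regular measure*. It is measurable in $\omega$ by (5).

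**Proposition 1.** *Let $\psi$ be predictable and finite a.e., with $\psi^+\in\mathbf L^2$.*

(a) *The function $p^n[\psi]$, computed for each $\omega$, is predictable and equals $\mathcal U(0,k^n,0,0)$, with $k^n\in\mathbf L^2$.*

(b) *Suppose that a.s. some version of $\psi$ satisfies the hypotheses of Theorem 1, with $\|\psi^+\|_*\le\xi$, where $\mathbb E\xi^2<\infty$. Then $R\psi$ is a quasicontinuous random regular potential, and $\mathbb E\|R\psi\|_*^2<\infty$.*

(c) *Every random regular potential $q$ has the quasicontinuous version $Rq$, and $\mathbb E\|Rq\|_*^2<\infty$.*

*Proof.* (a) The value $(U_\lambda k)_t$ involves only the $k_s$ with $s\ge t$, so $U_\lambda$ preserves predictability. The iterates of $G_n$ started at $0$ are therefore predictable, and so are $k^n$ and $p^n=Uk^n$. Also, $0\le k^n\le n\psi^+$.

(b) By Theorem 1(i) and dominated convergence, $\mathbb E\|p^n-R\psi\|_T^2+\mathbb E\|p^n-R\psi\|_*^2\to0$. Apply Lemma 6.

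(c) By Lemma 2(c), we may take $\xi=2\|q\|_T$ in (b). Then use Corollary 1(a). ∎

**Proposition 2.** *In the setting of Theorem 2, $w$ has a real-valued quasicontinuous version $\bar w$, with $\bar w_T=\Phi$ a.e. and $\mathbb E\|\bar w\|_*^2<\infty$.*

*Proof.* Put $N^2=\|\Phi\|_2^2+\mathbb E\big(\|f\|_{2,2}^2+\|g\|_{2,2}^2+\|h\|_{2,2}^2\big)$. Suppose that $z=\mathcal U(\Phi,f+k,g,h)$, where $k\in\mathbf L^2$ and $zk\le0$. Use (11) with $\gamma=1$, together with

$$
2(z,f)\le\|z\|_2^2+\|f\|_2^2,\qquad 2|(\nabla z,g)|\le\tfrac12\|\nabla z\|_2^2+2\|g\|_2^2 .
$$

This gives $\mathbb E\,\mathcal E(z)\le4e^TN^2$.

The bound applies to $z=w$, with $k=0$. It also applies to $z=w+p^n[-w]$, with $k=n\pi_n(-z)$. Hence $\mathbb E\,\mathcal E(p^n[-w])\le16e^TN^2$.

Assume for the moment that $w$ is a.s. continuous on $Q$. Lemma 2(b) and Fatou's lemma then give $\mathbb E\|w^-\|_*^2\le64e^TN^2$. The same holds for $w^+$, so

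$$
\mathbb E\|w\|_*^2\le128\,e^TN^2. \tag{12}
$$

In general, let $\rho_j$ be smooth compactly supported mollifiers on $\mathbb R^d$, and put $w^j=\rho_j*w$. Since $t\mapsto w_t$ is continuous in $L^2$, the function $w^j$ is a.s. continuous on $Q$. By (10), it solves the linear equation with mollified data. Applying (12) to differences gives $\mathbb E\|w^j-w^l\|_*^2\to0$.

Let $\bar w$ be the limit given by Lemma 6, with infinite values replaced by $0$. Since $\sup_t\|w^j_t-\bar w_t\|_2\le\|w^j-\bar w\|_*$, almost surely $\bar w_t=w_t$ in $L^2$ for every $t$. ∎

## 3. Existence and uniqueness of the solution of the obstacle problem

### 3.1. The weak solution

For a process $a$ with values in $H^1$, write $f^a=f(\cdot,a,\nabla a)$, and define $g^a$ and $h^a$ in the same way.

**Definition 2** ([6, Definition 4]). A pair $(u,\nu)$ is a *weak solution* of the obstacle problem associated to $(\Phi,f,g,h,v)$ if the following hold.

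(i) $u\in\mathcal H_T$, and almost surely $u\ge v$ and $u_T=\Phi$ a.e.

(ii) $\nu$ is a random regular measure.

(iii) For all $\varphi\in\mathcal D_T$ and all $t$, almost surely,

$$
\begin{aligned}
L_t(u,\varphi)={}&(\Phi,\varphi_T)+\int_t^T\big[(f^u_s,\varphi_s)-(g^u_s,\nabla\varphi_s)\big]ds\\
&+\int_t^T(h^u_s,\varphi_s)\cdot\overleftarrow{dB}_s+\int_{[t,T]\times\mathbb R^d}\varphi\,d\nu .
\end{aligned} \tag{13}
$$

(iv) If $\bar u$ is a quasicontinuous version of $u$, then $\int(\bar u-v)\,d\nu=0$ almost surely.

By the observation after Corollary 1, the integral in (iv) does not depend on the choice of $\bar u$.

**Theorem 3.** *Assume (H), (HD2) and (HO). A weak solution exists if and only if*

$$
\mathbb E\,\mathbb E^m\sup_{0\le t\le T}\big(v_t^+(W_t)\big)^2<\infty, \tag{14}
$$

*and it is then unique.*

**Remark.** No integrability of $v$ is listed in (HO) in [6], but the proof there uses the stronger condition $\mathbb E\|v\|_*^2<\infty$; see [6, Lemmas 4, 6 and 11]. Some condition is indispensable. The obstacle $v_t(x)=T-t$ satisfies (HO) with $\Phi=0$, yet lies below no square integrable function. Theorem 3 therefore covers every case in which the conclusion of [6, Theorem 4] holds. A deterministic criterion of the same type appears in [5].

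### 3.2. Approximation by the penalization method

Let $\mathbf X$ be the Hilbert space of predictable elements of $L^2(\Omega\times[0,T];H^1)$. For $a\in\mathbf X$, the components of $f^a,g^a,h^a$ belong to $\mathbf L^2$, by (H) and (HD2). Let $w^a$ be the version of $\mathcal U(\Phi,f^a,g^a,h^a)$ given by Proposition 2.

Assume (14). The obstacle $v-w^a$ is a.s. path-continuous and nonpositive a.e. at time $T$. So Proposition 1(b) applies to it, with $\xi=\|v^+\|_*+\|w^a\|_*$. We may thus define elements of $\mathcal H_T$ by

$$
\Gamma a=w^a+R(v-w^a),\qquad\Gamma_na=w^a+p^n[v-w^a].
$$

By Theorem 1, $\Gamma_na\to\Gamma a$ in $\widetilde F$ almost surely. By Proposition 1(a), $\Gamma_na$ solves the penalized equation

$$
\Gamma_na=\mathcal U\big(\Phi,\ f^a+n\pi_n(v-\Gamma_na),\ g^a,\ h^a\big). \tag{15}
$$

**Lemma 3.** *The map $\Gamma$ is a strict contraction of $\mathbf X$ for an equivalent norm.*

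*Proof.* Let $a,a'\in\mathbf X$, and put $b=a-a'$ and $z=\Gamma_na-\Gamma_na'$. By (15), $z=\mathcal U(0,\delta f+k,\delta g,\delta h)$. Here $\delta f=f^a-f^{a'}$, and similarly for $\delta g$ and $\delta h$, while $k$ is the difference of the two penalties. Since $\pi_n$ is nondecreasing, $zk\le0$.

As $2\alpha+\beta^2<1$, we can choose $\varepsilon>0$ so that

$$
\kappa:=1-\alpha-\varepsilon>0,\qquad\theta:=\frac{\alpha+\beta^2+2\varepsilon}{\kappa}<1 .
$$

By (H) and Young's inequality, there is $K>0$, depending only on $C,\beta,\varepsilon$, such that

$$
2z\,\delta f-2\nabla z\cdot\delta g+|\delta h|^2\le K(z^2+b^2)+(\alpha+\varepsilon)|\nabla z|^2+(\alpha+\beta^2+2\varepsilon)|\nabla b|^2 .
$$

Take $\gamma=K+K/\theta$ and define

$$
\|b\|_{\mathbf X}^2=\mathbb E\int_0^Te^{\gamma s}\Big(\frac K\theta\|b_s\|_2^2+\kappa\|\nabla b_s\|_2^2\Big)ds .
$$

Then (11) gives $\|z\|_{\mathbf X}^2\le\theta\|b\|_{\mathbf X}^2$. Neither $\theta$ nor the norm depends on $n$. By Fatou's lemma, $\|\Gamma a-\Gamma a'\|_{\mathbf X}^2\le\theta\|a-a'\|_{\mathbf X}^2$. ∎

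*Proof of Theorem 3.* **Existence.** Assume (14). Let $u=\Gamma u\in\mathcal H_T$ be the fixed point given by Lemma 3. Put $p=R(v-w^u)$, and let $\nu$ be its measure.

Then $w^u+p$ is a quasicontinuous version of $u$, and $\nu$ is a random regular measure. Adding (10) for $w^u$ and (5) for $p$ gives (13). We have $u_T=\Phi$, since $p_T=0$. The inequality $u\ge v$ and condition (iv) are Theorem 1(iii), applied for each $\omega$.

**Necessity of (14).** Let $(u,\nu)$ be a weak solution. Let $q\in\mathcal H_T$ be a random regular potential of $\nu$, in the quasicontinuous version of Proposition 1(c). By Corollary 1(a), we may subtract (5) from (13) for every $t$. Theorem 2 then gives $u-q=w^u$.

Hence $w^u+q$ is a quasicontinuous version of $u$. It dominates $v$ a.e., and therefore along almost every path. Thus $\|v^+\|_*\le\|w^u\|_*+\|q\|_*$, and (14) follows from Propositions 1 and 2.

**Uniqueness.** For the same solution, conditions (i) and (iv) say that almost surely

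$$
q\ge v-w^u\ \text{ a.e.},\qquad\int\big(q-(v-w^u)\big)\,d\nu=0 .
$$

Corollary 1(b), applied for each $\omega$, gives $q=R(v-w^u)$. So $u=\Gamma u$, and Lemma 3 determines $u$. Then (13) determines $\nu$. ∎

## 4. Some technical lemmas

**Lemma 4.** *Let $\chi\ge0$ be path-continuous, with $\chi_T=0$ a.e. and $\|\chi\|_*<\infty$. Then $\|\chi-nU_n(\chi\wedge n)\|_*\to0$.*

*Proof.* Let $X=\chi(W)$, extended by $0$ after time $T$, and put

$$
V_n=\sup_{t\le T}\Big|X_t-\int_0^\infty e^{-r}\,(X_{t+r/n}\wedge n)\,dr\Big| .
$$

By the Markov property, $|\chi-nU_n(\chi\wedge n)|(t,W_t)\le\mathbb E^m[V_n\mid\mathcal F_t]$. Almost every path of $X$ is bounded and uniformly continuous on $[0,\infty)$, so $V_n\to0$ almost surely. Since $V_n\le X^*$, we get $\|V_n\|_m\to0$. Now use (2). ∎

**Lemma 5.** *Let $A,A'$ be continuous adapted increasing processes, square integrable under $\mathbb P^m$. Suppose that the processes $Y_t=\mathbb E^m[A_T-A_t\mid\mathcal F_t]$ and $Y'_t=\mathbb E^m[A'_T-A'_t\mid\mathcal F_t]$ are continuous. Let $\Psi$ be a continuous adapted process with $\int_0^T\mathbf 1_{\{Y>\Psi\}}\,dA=0$ almost surely. Then*

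$$
\big\|\sup_t\,(Y_t-Y'_t)^+\big\|_m\le2\,\big\|\sup_t\,(\Psi_t-Y'_t)^+\big\|_m .
$$

*Proof.* Fix $t$ and let $\tau=\inf\{s\ge t:Y_s\le\Psi_s\}\wedge T$. Then $A_\tau=A_t$, so optional stopping gives

$$
Y_t-Y'_t\le\mathbb E^m[Y_\tau-Y'_\tau\mid\mathcal F_t].
$$

Either $Y_\tau\le\Psi_\tau$, or $\tau=T$ and $Y_\tau=Y'_\tau=0$. In both cases $Y_\tau-Y'_\tau\le\sup_s(\Psi_s-Y'_s)^+$. Now use (2). ∎

**Lemma 6.** *Let $\phi^n$ be predictable functions, a.s. continuous on $Q$, with $\mathbb E\|\phi^n-\phi^l\|_*^2\to0$ as $n,l\to\infty$. For a suitable subsequence, $\phi=\limsup_j\phi^{n_j}$ is quasicontinuous and $\mathbb E\|\phi^n-\phi\|_*^2\to0$. The same holds for nonrandom functions, without the expectations.*

*Proof.* Choose $n_j$ so that $\mathbb E\|\phi^{n_{j+1}}-\phi^{n_j}\|_*^2\le8^{-j}$, and put

$$
D^i=\bigcup_{j\ge i}\big\{|\phi^{n_{j+1}}-\phi^{n_j}|>2^{-j}\big\}.
$$

This set is predictable and its sections are a.s. open. On its complement, $\phi^{n_j}$ converges uniformly. By Chebyshev's inequality, the paths that meet $D^i$ have $\mathbb P\otimes\mathbb P^m$-measure at most $\sum_{j\ge i}4^j8^{-j}=2^{1-i}$.

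So $\phi$ is quasicontinuous, and $\phi^{n_j}(W)\to\phi(W)$ uniformly along almost every path. Fatou's lemma gives $\mathbb E\|\phi^n-\phi\|_*^2\to0$. ∎

## References

[1] L. Denis, A. Matoussi and J. Zhang. The obstacle problem for quasilinear stochastic PDEs: Analytical approach. *Ann. Probab.* **42** (2014), 865–905.

[2] L. Denis and L. Stoica. A general analytical result for non-linear SPDE's and applications. *Electron. J. Probab.* **9** (2004), 674–709.

[3] Y. Dong, X. Yang and J. Zhang. The obstacle problem for quasilinear stochastic integral-partial differential equations. arXiv:1804.09038.

[4] N. El Karoui, C. Kapoudjian, E. Pardoux, S. Peng and M. C. Quenez. Reflected solutions of backward SDE's, and related obstacle problems for PDE's. *Ann. Probab.* **25** (1997), 702–737.

[5] T. Klimsiak. Reflected BSDEs and obstacle problem for semilinear PDEs in divergence form. arXiv:1810.03392.

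[6] A. Matoussi and L. Stoica. The obstacle problem for quasilinear stochastic PDE's. *Ann. Probab.* **38** (2010), 1143–1179.

[7] F. Mignot and J.-P. Puel. Inéquations d'évolution paraboliques avec convexes dépendant du temps. *Arch. Rational Mech. Anal.* **64** (1977), 59–91.

[8] D. Nualart and E. Pardoux. White noise driven quasilinear SPDEs with reflection. *Probab. Theory Related Fields* **93** (1992), 77–89.

[9] M. Pierre. Problèmes d'évolution avec contraintes unilatérales et potentiels paraboliques. *Comm. Partial Differential Equations* **4** (1979), 1149–1197.

[10] C. Prévôt and M. Röckner. *A Concise Course on Stochastic Partial Differential Equations.* Lecture Notes in Math. 1905, Springer, 2007.

[11] T. Xu and T. Zhang. White noise driven SPDEs with reflection: existence, uniqueness and large deviation principles. *Stochastic Process. Appl.* **119** (2009), 3453–3470.
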